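\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{pg}[thm]{}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\f}{\varphi}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\thick}{\operatorname{thick}}
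\newcommand{\bs}[1]{\boldsymbol{#1}}

\begin{document}

\title{Ascent of G-regularity along flat homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A local ring is G-regular if its totally reflexive modules are free.
  Takahashi asked whether a flat local extension of a G-regular ring
  with G-regular closed fiber is G-regular.

  We show that the answer is yes if the base ring is Golod, is Burch,
  has quasi-decomposable maximal ideal, or has codepth at most $3$.
  In fact, every totally reflexive module over any flat local
  extension of such a ring is flat over the base. The question for
  an arbitrary base remains open.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Totally reflexive modules were introduced by Auslander and Bridger
\cite{AB}. Takahashi \cite{T08} calls a commutative noetherian local
ring \emph{G-regular} if all such modules over it are free. He shows
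that the property descends along flat local homomorphisms and is
unaffected by completion. In \cite[sec.~6]{T08} he asks:
\begin{quote}
  \textit{Let $R\to S$ be a flat local homomorphism with closed fiber
    $F$. If $R$ and $F$ are G-regular, is $S$ then G-regular?}
\end{quote}
Standard examples of G-regular rings are the non-Gorenstein rings that
are Golod \cite[exa.~3.5(2)]{AM}, are Burch \cite{DKT}, or have
quasi-decomposable maximal ideal \cite{NT}. The proofs rest on the
vanishing of $\Ext_R^{>0}(M,R)$ for a totally reflexive module $M$.
They do not apply to a totally reflexive module over $S$, because it
has no evident reason to satisfy that condition over $R$.

We answer the question for base rings in all these classes, and in two
more, with no further assumption on the fiber or on the extension of
residue fields; see (\ref{thm:tr}), (\ref{cor:ascent}), and
(\ref{thm:classes}):
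\begin{quote}
  \textbf{Theorem I.} \slshape Let $(R,\m,k)$ be a G-regular local
  ring that satisfies one of the following conditions:
  \begin{enumerate}
  \item[\upshape(a)] $R$ is Golod;
  \item[\upshape(b)] $R$ is Burch;
  \item[\upshape(c)] $\m$ is quasi-decomposable;
  \item[\upshape(d)] $\edim R-\depth R\le 3$;
  \item[\upshape(e)] $\m^3=0$, and $(0:\m)\neq\m^2$ or
    $\edim R\neq \rank_k\m^2+1$.
  \end{enumerate}
  Let $R\to S$ be a flat local homomorphism with closed fiber $F$. A
  finite $S$--module $M$ is totally reflexive if and only if it is
  flat over $R$ and $M/\m M$ is totally reflexive over $F$. In
  particular, if $F$ is G-regular, then so is $S$.
\end{quote}
There is a version for homomorphisms that are not flat,
(\ref{cor:gdim}):
\begin{quote}
  \textbf{Theorem II.} \slshape Let $R$ be as in Theorem I and
  $R\to S$ be a local homomorphism of finite flat dimension. Every
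  finite $S$--module of finite G--dimension has finite flat dimension
  over $R$.
\end{quote}

The part of total reflexivity that does survive restriction of scalars
is the existence of an infinite coresolution by flat modules, and our
proofs use only that. The condition on $R$ that makes it sufficient
is a splitting in the singularity category, (\ref{thm:criterion}):
\begin{quote}
  \textbf{Theorem III.} \slshape Assume that there is an isomorphism
  $X\cong\Sigma^nX\oplus Y$ in the singularity category of $R$, where
  $n\geq 1$ and $k$ is in the thick subcategory generated by $Y$. For
  every flat local homomorphism $R\to S$, the cokernels in any acyclic
  complex of finite free $S$--modules are flat over $R$.
\end{quote}
To our knowledge, Theorems I--III are new. For $S=R$ the closest
earlier results are those cited above, the work of Christensen and
Veliche \cite{CV} on acyclic complexes over rings with $\m^3=0$, and
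the Tor-vanishing theorems of Avramov, Iyengar, Nasseh, and
Sather-Wagstaff \cite{AINS}. We stress that these theorems do
\emph{not} settle Takahashi's question for every base ring. What is left
is described in (\ref{rmk:left}).

Section \ref{sec:notation} collects terminology and two standard
tools. In section \ref{sec:flat} the problem is reduced to one about
the base ring and its residue field extensions. Theorem III is proved
in section \ref{sec:criterion}, and section \ref{sec:classes} treats
the rings in Theorem I. The limits of the method are discussed in
section \ref{sec:limits}.

\setcounter{section}{-1}
\section{Notation and prerequisites}
\label{sec:notation}

\noindent
Except in (\ref{exa:nc}), rings are commutative, noetherian, and
local. Throughout, $(R,\m,k)$ and $(S,\n,l)$ are such rings, and
\emph{finite} means finitely generated. The closed fiber of a local
homomorphism $\f\colon R\to S$ is $F=S/\m S$, and $\fd\f$ is the flat
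dimension of $S$ over $R$. Complexes are graded homologically.

\begin{pg}\textbf{Infinite syzygies.}
  \label{pg:syz}
  A finite $S$--module $M$ is an \emph{infinite syzygy} if there are
  exact sequences of finite $S$--modules
  \begin{equation*}
    \tag{$*$}
    0\to M_i\to L_i\to M_{i-1}\to 0 \qquad\text{for } i\le 0
  \end{equation*}
  with $M_0=M$ and each $L_i$ free. Equivalently, $M$ is a cokernel in
  an acyclic complex $T$ of finite free $S$--modules. If $T$ can be
  chosen such that also $T^*=\Hom_S(T,S)$ is acyclic, then $M$ is
  \emph{totally reflexive}. This amounts to $M$ being reflexive with
  \[
    \Ext_S^{>0}(M,S)=0=\Ext_S^{>0}(M^*,S).
  \]
  A finite module has \emph{finite G--dimension} if one of its
  syzygies is totally reflexive. Over a Gorenstein ring this holds for
  all finite modules \cite{AB}, so a G-regular Gorenstein ring is
  regular.
\end{pg}

\begin{pg}\textbf{The singularity category.}
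  We write $\Dsg(R)$ for the quotient of the bounded derived category
  of finite $R$--modules by the perfect complexes. Its suspension is
  denoted $\Sigma$, and $\thick Y$ is the thick subcategory generated
  by an object $Y$. The first syzygy $\Omega M$ of a finite module $M$
  is isomorphic to $\Sigma^{-1}M$ in $\Dsg(R)$. Following \cite{T23},
  the ring $R$ is \emph{dominant} if $k\in\thick Y$ holds for every
  non-zero object $Y$ in $\Dsg(R)$.
\end{pg}

\begin{pg}\textbf{Flatness.}
  \label{pg:flat}
  Let $R\to S$ be a local homomorphism. For a finite $S$--module
  $M\ne 0$ one has
  \[
    \fd_RM=\sup\{\,j\mid \Tor^R_j(k,M)\neq0\,\},
  \]
  see \cite[prop.~5.5]{AF91}, and $M$ is flat over $R$ if
  $\Tor_1^R(k,M)=0$. In particular, completing $S$ and $M$ does not
  change $\fd_RM$.

  Let $u\colon N\to N'$ be a homomorphism of finite $S$--modules with
  $N'$ flat over $R$. By \cite[thm.~22.5]{Mat}, if $u\otimes_Rk$ is
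  injective, then $u$ is injective and $\Coker u$ is flat over $R$.
  Applied to $\Coker(L'\to L)\to L''$ this gives:
  \begin{enumerate}
  \item[(a)] If $L'\to L\to L''$ is a complex of finite $S$--modules
    that becomes exact modulo $\m$, and $L''$ is flat over $R$, then
    the complex is exact and $\Coker(L\to L'')$ is flat over $R$.
  \end{enumerate}
\end{pg}

\begin{pg}\textbf{Cohen factorizations.}
  \label{pg:cohen}
  If $S$ is complete, then a local homomorphism $\f\colon R\to S$
  factors as $R\to P\to S$, where $P$ is a complete local ring that is
  flat over $R$, the ring $P/\m P$ is regular, and $P\to S$ is
  surjective. If $\fd\f$ is finite, then so is $\pd_PS$. See
  \cite[thm.~(1.1) and lem.~(3.2)]{AFH}.
\end{pg}

\section{Flatness of infinite syzygies}
\label{sec:flat}

\noindent
We begin by isolating the property of the base ring that is needed.

\begin{dfn}
  An \emph{inflation} of $R$ is a flat local homomorphism $R\to R'$
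  such that $\m R'$ is the maximal ideal of $R'$. We say that $R$ is
  \emph{A-regular} if for every inflation $R\to R'$, all infinite
  syzygies over $R'$ are free.
\end{dfn}

The identity map is an inflation, so an A-regular ring is G-regular.
In the next proof, a uniform bound on flat dimensions is turned into
flatness by shifting along a coresolution. Christensen and Holm use
the same device for Gorenstein dimensions in \cite[proof of
prop.~(2.4)]{CH}.

\begin{thm}
  \label{thm:equiv}
  The following conditions are equivalent.
  \begin{enumerate}
  \item[\upshape(i)] $R$ is A-regular.
  \item[\upshape(ii)] For every local homomorphism $\f\colon R\to S$
    with $\fd\f$ finite, every infinite syzygy over $S$ has finite flat
    dimension over $R$.
  \item[\upshape(iii)] For every flat local homomorphism $R\to S$,
    every infinite syzygy over $S$ is flat over $R$.
  \end{enumerate}
\end{thm}

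\begin{proof}
  (i)$\Rightarrow$(ii): Let $M$ be an infinite syzygy over $S$, and fix
  sequences $(*)$ as in (\ref{pg:syz}). By (\ref{pg:flat}) we may
  assume that $S$ is complete. Take a factorization $R\to P\to S$ as
  in (\ref{pg:cohen}) and an integer $p\geq\max\{1,\pd_PS\}$.

  For each $i\le0$ choose a resolution of $M_i$ by finite free
  $P$--modules, and let $N_i$ be its $p$th syzygy. The horseshoe lemma
  applied to $(*)$ yields exact sequences
  \begin{equation*}
    \tag{$\dagger$}
    0\to N_i\to G_i\to N_{i-1}\to 0 ,
  \end{equation*}
  where $G_i$ is a $p$th syzygy of $L_i$ over $P$. As $\pd_PL_i\le p$,
  the module $G_i$ is free.

  Let $\bs x=x_1,\dots,x_c$ be elements in $P$ that map to a regular
  system of parameters for $P/\m P$. The sequence $\bs x$ is
  $P$--regular, and $R'=P/(\bs x)$ is flat over $R$; see \cite[cor.~to
  thm.~22.5]{Mat}. Thus $R\to R'$ is an inflation. Since
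  $\pd_PR'=c$, the sequences $(\dagger)$ give
  \[
    \Tor_j^P(N_i,R')\cong\Tor^P_{j+c}(N_{i-c},R')=0
    \quad\text{for $j\ge1$ and $i\le 0$.}
  \]
  Hence the sequences $(\dagger)$ remain exact modulo $\bs x$, and
  $N_0\otimes_PR'$ is an infinite syzygy over $R'$. It is free by (i).
  The vanishing of Tor shows that $N_0$ has the same Betti numbers
  over $P$ as $N_0\otimes_PR'$ has over $R'$, so $N_0$ is free. Now
  $\fd_RM\le\pd_PM\le p$, as $P$ is flat over $R$.

  (ii)$\Rightarrow$(iii): The modules $M_i$ in $(*)$ are infinite
  syzygies, so they have finite flat dimension over $R$. We claim that
  $\fd_RM_i\le t$, where $t=\depth R$. Let $\bs y$ be a maximal
  $R$--regular sequence and set $s=\fd_RM_i$. There is an embedding
  $k\to R/(\bs y)$, and it induces an injective map on
  $\Tor^R_s(-,M_i)$. Thus $\Tor_s^R(R/(\bs y),M_i)\ne0$ by
  (\ref{pg:flat}), whence $s\le t$.

  The modules $L_i$ are flat over $R$, so
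  $\Tor^R_1(k,M)\cong\Tor^R_{t+1}(k,M_{-t})=0$, and $M$ is flat over
  $R$.

  (iii)$\Rightarrow$(i): Let $R\to R'$ be an inflation and $M$ an
  infinite syzygy over $R'$. One has
  $\Tor_1^{R'}(R'/\m R',M)\cong\Tor_1^R(k,M)=0$, so $M$ is free.
\end{proof}

\begin{thm}
  \label{thm:tr}
  Let $R\to S$ be a flat local homomorphism with closed fiber $F$, and
  assume that $R$ is A-regular. A finite $S$--module $M$ is totally
  reflexive if and only if it is flat over $R$ and $M/\m M$ is totally
  reflexive over $F$.
\end{thm}

\begin{proof}
  We write $\overline{N}$ for $N\otimes_Rk$. Let $T$ be a complex of
  finite free $S$--modules that has $M$ as a cokernel and such that
  $T$ and $T^*$ are acyclic. By (\ref{thm:equiv}) all cokernels in $T$
  and $T^*$ are flat over $R$. Therefore $\overline{T}$ and
  $\overline{T^*}\cong\Hom_F(\overline{T},F)$ are acyclic, and
  $\overline{M}$ is totally reflexive.

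  The converse is standard and holds over any base; we include the
  argument. Let $L\to M$ be a resolution by finite free $S$--modules.
  As $M$ is flat over $R$, the complex $\overline{L}$ resolves
  $\overline{M}$, so $\overline{L^*}$ is exact at $\overline{L_i^*}$
  for all $i>0$. By (\ref{pg:flat})(a) one has $\Ext^{>0}_S(M,S)=0$,
  and in the exact sequence
  \[
    0\to M^*\to L_0^*\to L_1^*\to L_2^*\to C\to 0
  \]
  the module $C$ is flat over $R$. It follows that $M^*$ is flat over
  $R$ and that the natural map
  $\overline{M^*}\to\Hom_F(\overline{M},F)$ is an isomorphism. The same
  argument now applies to $M^*$. Thus $\Ext^{>0}_S(M^*,S)=0$, the
  module $M^{**}$ is flat over $R$, and the biduality map
  $M\to M^{**}$ reduces modulo $\m$ to the one for $\overline{M}$. It
  is injective by (\ref{pg:flat}) and surjective by Nakayama's lemma.
\end{proof}

\begin{cor}
  \label{cor:ascent}
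  Let $R\to S$ be a flat local homomorphism with closed fiber $F$, and
  assume that $R$ is A-regular. The following hold:
  \begin{enumerate}
  \item[\upshape(a)] If $F$ is G-regular, then $S$ is G-regular.
  \item[\upshape(b)] If $F$ is A-regular, then $S$ is A-regular.
  \end{enumerate}
\end{cor}

\begin{proof}
  If an $S$--module $M$ is flat over $R$, then a free resolution of $M$
  reduces to one of $M/\m M$ over $F$. Hence
  \begin{equation*}
    \tag{$\ddagger$}
    \Tor_1^S(l,M)\cong\Tor_1^F(l,M/\m M).
  \end{equation*}

  (a): A totally reflexive $S$--module $M$ is flat over $R$, and
  $M/\m M$ is free over $F$, by (\ref{thm:tr}). So $M$ is free by
  $(\ddagger)$.

  (b): Let $S\to S'$ be a flat local homomorphism and $M$ an infinite
  syzygy over $S'$. By (\ref{thm:equiv}) all the modules in $(*)$ are
  flat over $R$, so $M/\m M$ is an infinite syzygy over $S'/\m S'$.
  This ring is flat over $F$, so $M/\m M$ is flat over $F$, again by
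  (\ref{thm:equiv}). Now $(\ddagger)$ and (\ref{pg:flat}) show that $M$
  is flat over $S$.
\end{proof}

Recall from \cite{AF97} that a local homomorphism $S\to S'$ has finite
G--dimension if $\widehat{S'}$ has finite G--dimension over the middle
ring in a Cohen factorization of $S\to\widehat{S'}$.

\begin{cor}
  \label{cor:gdim}
  Let $\f\colon R\to S$ be a local homomorphism with $\fd\f$ finite,
  and assume that $R$ is A-regular. The following hold:
  \begin{enumerate}
  \item[\upshape(a)] Every finite $S$--module of finite G--dimension
    has finite flat dimension over $R$.
  \item[\upshape(b)] If $\psi\colon S\to S'$ is a local homomorphism
    of finite G--dimension, then $\psi\f$ has finite flat dimension.
  \end{enumerate}
\end{cor}

\begin{proof}
  (a): Such a module has a finite resolution by totally reflexive
  modules, and these have finite flat dimension over $R$ by
  (\ref{thm:equiv}).

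  (b): Let $S\to P\to\widehat{S'}$ be a Cohen factorization. The map
  $R\to P$ has finite flat dimension, so (a) applies to the
  $P$--module $\widehat{S'}$. Finally,
  $\fd_RS'=\fd_R\widehat{S'}$ by (\ref{pg:flat}).
\end{proof}

\section{A criterion in the singularity category}
\label{sec:criterion}

\noindent
An acyclic complex extends indefinitely in the direction opposite to a
resolution. The next definition forces certain lengths to drop in that
direction, and they can only do so finitely many times.

\begin{dfn}
  An \emph{absorption} over $R$ is an isomorphism
  $X\cong\Sigma^nX\oplus Y$ in $\Dsg(R)$ with $n\ge1$ and
  $k\in\thick Y$.
\end{dfn}

For a regular ring one has $\Dsg(R)=0$, so $X=Y=0$ gives an
absorption.

\begin{thm}
  \label{thm:criterion}
  If there is an absorption over $R$ or over $\widehat{R}$, then $R$
  is A-regular.
\end{thm}

\begin{proof}
  We verify condition (iii) in (\ref{thm:equiv}). A flat local
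  homomorphism $R\to S$ induces a flat one
  $\widehat{R}\to\widehat{S}$. The completion of an infinite syzygy is
  an infinite syzygy, and flatness over $R$ can be checked after
  completion. So we may assume that there is an absorption
  $X\cong\Sigma^nX\oplus Y$ over $R$.

  Let $T$ be an acyclic complex of finite free $S$--modules and $K$
  the Koszul complex on a set of generators for $\n$. The complex
  $U=T\otimes_SK$ is acyclic and consists of finite free $S$--modules;
  in particular, its modules are flat over $R$.

  $1^\circ$ \emph{A functor on $\Dsg(R)$.} Let $Z$ be a bounded
  complex of finite $R$--modules. If $Z$ is acyclic, then it has a
  finite filtration by subcomplexes with contractible subquotients.
  The functor $U\otimes_R-$ is exact on complexes, so $U\otimes_RZ$ is
  acyclic. The same conclusion holds if $Z$ consists of free modules,
  as $U\otimes_RZ$ then has a finite filtration whose subquotients are
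  sums of shifts of $U$. Hence $U\otimes_R-$ induces a triangulated
  functor from $\Dsg(R)$ to the derived category of $S$.

  The modules in $U\otimes_RZ$ are finite over $S$, and multiplication
  by any element of $\n$ is null-homotopic on $K$. The numbers
  \[
    h_i(Z)=\operatorname{length}_S\HH_i(U\otimes_RZ)
  \]
  are, therefore, finite. They depend only on the isomorphism class of
  $Z$ in $\Dsg(R)$, they are additive on direct sums, and
  $h_i(\Sigma Z)=h_{i-1}(Z)$.

  $2^\circ$ \emph{Vanishing in low degrees.} The absorption yields
  \[
    h_i(X)=h_{i-n}(X)+h_i(Y)\quad\text{for all } i\in\mathbb{Z}.
  \]
  For every $m\geq1$, summation over $-mn<i\le0$ gives
  \[
    \sum_{-mn<i\le0}h_i(Y)\ \le\ \sum_{-n<i\le 0}h_i(X).
  \]
  The right-hand side does not depend on $m$, so $h_i(Y)=0$ for
  $i\ll0$. The objects $Z$ with $h_i(Z)=0$ for $i\ll0$ form a thick
  subcategory of $\Dsg(R)$. Thus $h_i(k)=0$ for $i\ll0$.

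  $3^\circ$ \emph{Flatness.} For a complex $C$ of finite $S$--modules
  and $x\in\n$, the module $\HH_i(C)/x\HH_i(C)$ embeds in the $i$th
  homology of the mapping cone of $x\colon C\to C$. By Nakayama's
  lemma and induction, $\HH_i(C\otimes_SK)=0$ implies $\HH_i(C)=0$.
  Now $2^\circ$ shows that $\HH_i(T\otimes_Rk)=0$ for $i\ll0$.

  By (\ref{pg:flat})(a) the module $C_i=\Coker(T_{i+1}\to T_i)$ is flat
  over $R$ for $i\ll0$. The exact sequences
  $0\to C_{i+1}\to T_i\to C_i\to0$ now show, by ascending induction,
  that $C_i$ is flat over $R$ for every $i$.
\end{proof}

Absorptions can be produced over a more convenient ring and then
transferred.

\begin{lem}
  \label{lem:transfer}
  Let $\bs x$ be an $R$--regular sequence in $\m$. If there is an
  absorption over $R/(\bs x)$, then there is one over $R$.
\end{lem}

\begin{proof}
  The $R$--module $R/(\bs x)$ has finite projective dimension, so
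  restriction of scalars induces a triangulated functor
  $\Dsg(R/(\bs x))\to\Dsg(R)$. It maps $k$ to $k$ and hence preserves
  absorptions.
\end{proof}

\begin{prp}
  \label{prp:dominant}
  Assume that $R$ is dominant and not Gorenstein. If there are
  integers $b>a\ge0$ such that $\Omega^ak$ is a direct summand of
  $\Omega^bk$, then there is an absorption over $R$.
\end{prp}

\begin{proof}
  Set $X=\Omega^ak$ and $n=b-a$, and write $\Omega^nX\cong X\oplus N$.
  In $\Dsg(R)$ this reads $X\cong\Sigma^nX\oplus\Sigma^nN$. If $N$ had
  finite projective dimension, then the Betti numbers of $k$ would be
  eventually periodic, so bounded. That would make $R$ a hypersurface,
  see \cite[sec.~8.1]{Av98}, and hence Gorenstein. Thus $N$ is non-zero
  in $\Dsg(R)$, and dominance gives $k\in\thick\Sigma^nN$.
\end{proof}

\section{Classes of base rings}
\label{sec:classes}

\noindent
Theorems I and II follow from the next result together with
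(\ref{thm:tr}), (\ref{cor:ascent}), and (\ref{cor:gdim}). Its proof
is given at the end of the section.

\begin{thm}
  \label{thm:classes}
  A G-regular ring that satisfies one of the conditions {\upshape
    (a)--(e)} in Theorem I is A-regular.
\end{thm}

In the rest of this section $K$ is the Koszul complex on a minimal set
of generators for $\m$, and we set $e=\edim R$ and
$b_j=\rank_k\HH_j(K)$. The Poincar\'e series of a complex $Z$ is
$P_Z(t)=\sum_j\rank_k\Tor_j^R(Z,k)\,t^j$.

The splitting in the next proof is a form of the decomposition of
syzygies of $k$ found by Cuong, Dao, Eisenbud, Kobayashi, Polini, and
Ulrich \cite{CDE}.

\begin{prp}
  \label{prp:golod}
  If $R$ is Golod and not Gorenstein, then there is an absorption over
  $R$.
\end{prp}

\begin{proof}
  Let $Z$ be the kernel of the augmentation $K\to k$, so that
  $\HH_0(Z)=0$ and $\HH_j(Z)\cong k^{b_j}$ for $j\ge1$. The sequence
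  $0\to Z\to K\to k\to0$ and the spectral sequence
  \[
    E^2_{p,q}=\Tor^R_p(\HH_q(Z),k)\ \Longrightarrow\ \Tor^R_{p+q}(Z,k)
  \]
  give coefficientwise inequalities
  \[
    P_k(t)\ \preccurlyeq\ (1+t)^e+tP_Z(t)\ \preccurlyeq\
    (1+t)^e+tP_k(t)\sum_{j\geq1}b_jt^j.
  \]
  By the definition of a Golod ring the outer terms are equal, so the
  spectral sequence degenerates. In particular, the morphism
  $Z\to Z\otimes^{\mathbf{L}}_Rk$ is injective in homology. Its target
  is isomorphic to a direct sum of shifts of $k$. Composing with a
  suitable projection we get an isomorphism
  $Z\cong\bigoplus_{j\ge1}\Sigma^jk^{b_j}$ in the derived category. As
  $K$ is perfect, there are isomorphisms
  \[
    k\cong\Sigma Z\cong\bigoplus_{j\geq1}\Sigma^{j+1}k^{b_j}
  \]
  in $\Dsg(R)$. Since $R$ is not a hypersurface one has $b_1\geq2$.
  Thus $k\cong\Sigma^2k\oplus Y$, where $Y$ has $\Sigma^2k$ as a direct
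  summand.
\end{proof}

\begin{pg}\textbf{Burch rings and decomposable maximal ideals.}
  \label{pg:burch}
  The ring $R$ is \emph{Burch} if there is a maximal
  $\widehat{R}$--regular sequence $\bs x$ such that
  $\widehat{R}/(\bs x)$ is a Burch ring of depth zero. For a ring that
  is not a field, the latter property means that $k$ is a direct
  summand of $\Omega^2k$; see \cite[thm.~4.1]{DKT}. The ideal $\m$ is
  \emph{quasi-decomposable} if $\m/(\bs x)$ is a decomposable module
  for some $R$--regular sequence $\bs x$; see \cite{NT}. Takahashi
  \cite[sec.~5]{T23} proves that rings of either kind are dominant.
\end{pg}

\begin{prp}
  \label{prp:burch}
  Assume that $R$ is not Gorenstein. If $R$ is Burch, then there is an
  absorption over $\widehat{R}$. If $\m$ is quasi-decomposable, then
  there is an absorption over $R$.
\end{prp}

\begin{proof}
  By (\ref{lem:transfer}) we may pass to the quotient ring in
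  (\ref{pg:burch}); it is dominant and not Gorenstein. In the Burch
  case (\ref{prp:dominant}) applies with $a=0$ and $b=2$.

  In the other case we have $\m=I\oplus J$ with $I$ and $J$ non-zero.
  Let $R^g\to I$ be a minimal free cover. Its kernel $\Omega I$ lies
  in $\m R^g=IR^g\oplus JR^g$, and it contains $JR^g$ because $IJ=0$.
  Hence $JR^g$, and with it $J$, is a direct summand of $\Omega I$. By
  symmetry $I$ is a direct summand of $\Omega J$. Thus $\m$ is a
  direct summand of $\Omega\m$, and (\ref{prp:dominant}) applies with
  $a=1$ and $b=2$.
\end{proof}

\begin{pg}\textbf{Rings of codepth 3.}
  \label{pg:three}
  Let $R$ be complete with $\edim R-\depth R=3$. Write $R=Q/I$, where
  $Q$ is regular and $I$ lies in the square of the maximal ideal. The
  minimal $Q$--free resolution of $R$ has a graded commutative DG
  algebra structure. Therefore $K$ is linked by quasi-isomorphisms of DG
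  algebras to $A=\Tor^Q(R,k)$ with zero differential; one has
  $\rank_kA_1\geq3$ and $A_3\neq0$.

  By the classification recalled in \cite[1.3]{Av12}, the algebra $A$
  is a trivial extension $B\ltimes W$ with $B_+W=0$, where $B$ is
  determined by the class of $R$. The classes are $\mathbf{C}(3)$,
  $\mathbf{T}$, $\mathbf{B}$, $\mathbf{G}(r)$, and $\mathbf{H}(p,q)$.
  We need to know when $W$ can be zero:
  \begin{itemize}
  \item In class $\mathbf{T}$ one has $B_3=0$, and in class
    $\mathbf{B}$ one has $\rank_kB_1=2$, so $W\ne0$ in both.
  \item In classes $\mathbf{C}(3)$ and $\mathbf{G}(r)$ the algebra $B$
    has Poincar\'e duality, so $W=0$ forces $R$ to be Gorenstein.
  \item In class $\mathbf{H}(p,q)$ the equality $W=0$ gives
    $\rank_kA_1=p+1$ and $\rank_kA_3=q$. Then $R\cong R''/(z)$ for a
    local ring $R''$ and a regular element $z$ in the square of its
    maximal ideal; see \cite[cor.~3.3]{Av12}. Such a ring is not
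    G-regular, by \cite[thm.~(3.2)]{AGP}.
  \end{itemize}
  Consequently, $W\neq0$ holds if $R$ is G-regular.
\end{pg}

Trivial extensions of this kind are used in \cite{AINS} to prove Tor-vanishing
theorems. Here they produce an absorption.

\begin{prp}
  \label{prp:three}
  If $R$ is complete and G-regular with $\edim R-\depth R=3$, then
  there is an absorption over $R$.
\end{prp}

\begin{proof}
  Keep the notation from (\ref{pg:three}). The derived categories of
  DG modules over $A$ and $K$ are equivalent. Following this
  equivalence by restriction along $R\to K$ we get a triangulated
  functor $\Phi$ with $\Phi(A)\cong K$ and $\Phi(k)\cong k$. It maps
  finite graded $A$--modules to complexes with finite total homology,
  and finite free ones to perfect complexes.

  There is a decomposition $A_+=B_+\oplus W$ of graded $A$--modules, so
  in $\Dsg(R)$ one has
  \[
    k\cong\Sigma\Phi(A_+)\cong\Sigma\Phi(B_+)\oplus\Sigma\Phi(W).
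  \]
  The object $\Sigma\Phi(W)$ is a direct sum of $\rank_kW$ positive
  shifts of $k$. If $\rank_kW\geq2$, then the display is an absorption.

  Otherwise $\rank_kW=1$, and then $B_+\neq0$. Let $E\to B_+$ be a
  minimal graded free cover over $A$ with kernel $E'$. One has
  $WE\subseteq E'\subseteq B_+E\oplus WE$, so the non-zero graded
  $k$--vector space $WE$ is a direct summand of the $A$--module $E'$.
  Therefore $\Phi(B_+)\cong\Sigma\Phi(E')$ has a shift of $k$ as a
  direct summand, and the display is again an absorption.
\end{proof}

\begin{proof}[\bf Proof of Theorem (\ref{thm:classes})]
  If $R$ is Gorenstein, then it is regular by (\ref{pg:syz}) and
  A-regular by (\ref{thm:criterion}). Assume that $R$ is not
  Gorenstein. Cases (a), (b), and (c) follow from
  (\ref{prp:golod}), (\ref{prp:burch}), and (\ref{thm:criterion}).

  (d): A ring of codepth at most $2$ is a complete intersection or
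  Golod, see \cite[prop.~5.3.4]{Av98}, so we may assume that the
  codepth is $3$. The completion $\widehat{R}$ is G-regular by
  \cite[sec.~4]{T08}. Now (\ref{prp:three}) and (\ref{thm:criterion})
  apply.

  (e): If $\m^2=0$, then $R$ is Golod, so assume $\m^2\neq0$. The
  conditions in (e) and the failure of the Gorenstein property pass to
  every inflation $(R',\m')$. A complex of finite free $R'$--modules is
  the direct sum of a minimal complex and a contractible one. Hence a
  non-free infinite syzygy over $R'$ would give a non-zero minimal
  acyclic complex of finite free modules. By \cite[thm.~A]{CV} the
  existence of such a complex implies that $\m'^2$ is the socle of
  $R'$ and that its rank is $\edim R'-1$. This is excluded by (e).
\end{proof}

\begin{exa}
  Let $R_1,\dots,R_s$ be artinian local $k$--algebras with residue
  field $k$, each as in Theorem I. By (\ref{cor:ascent})(b) and
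  induction, the ring $R_1\otimes_k\cdots\otimes_kR_s$ is A-regular.
  By (\ref{cor:ascent})(a), its tensor product with any G-regular local
  $k$--algebra is G-regular. The same conclusions hold for iterated flat
  extensions with these closed fibers.
\end{exa}

\section{Limits of the method}
\label{sec:limits}

\begin{rmk}
  \label{rmk:left}
  Theorem (\ref{thm:equiv}) shows that A-regularity is necessary, and
  not only sufficient, for all infinite syzygies over all flat local
  extensions to be flat over the base. It may well be more than
  Takahashi's question requires. By (\ref{cor:ascent})(a), the base of
  any counterexample is a G-regular ring that has an inflation with a
  non-free infinite syzygy. For such base rings we have neither a proof
  of ascent nor a counterexample.
\end{rmk}

An affirmative answer in general would have to use commutativity, as
the final example shows. We claim no novelty for it; see \cite{Shen}
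for Gorenstein projective modules over tensor products of algebras.

\begin{exa}
  \label{exa:nc}
  The local algebra $A=k\langle x,y\rangle/(x^2,y^2,yx)$ has basis
  $1,x,y,xy$. As it is a monomial algebra, an indecomposable non-free
  totally reflexive left $A$--module would be isomorphic to $Ay$ or to
  $Ax\cong Axy\cong k$; see \cite{CSZ}. The module $Ay$ is resolved by
  right multiplication by $y$. Left multiplication by $y$ has kernel of
  rank $3$ and image of rank $1$, so $\Ext^1_A(Ay,A)\neq0$. Since $Ay$
  is a direct summand of $\Omega k$, neither module is totally
  reflexive. Thus all totally reflexive modules over $A$ are free, and
  by duality the same holds over $A^{\mathrm{op}}$.

  In $\Lambda=A\otimes_kA^{\mathrm{op}}$ set $a=x\otimes1$ and
  $b=1\otimes x$. The elements $u=a+b$ and $v=a-b$ satisfy $uv=0=vu$.
  The algebra $A$ is free as a left $k[x]/(x^2)$--module, so the left
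  $k[a,b]$--module $\Lambda$ is filtered by copies of
  $k[a,b]/(a^2,b)$. Symmetrically, the right $k[a,b]$--module $\Lambda$
  is filtered by copies of $k[a,b]/(a,b^2)$. It follows that
  \[
    \cdots\to\Lambda\xrightarrow{\ u\ }\Lambda\xrightarrow{\ v\ }
    \Lambda\xrightarrow{\ u\ }\Lambda\to\cdots
  \]
  is acyclic whether the maps are left or right multiplications. Hence
  $\Lambda/\Lambda u$ is totally reflexive and not free.
\end{exa}

\end{document}
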